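\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Dilatations and conformal types of generalized pseudo-Anosovs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every real number $\lambda>1$ is the dilatation of a generalized pseudo-Anosov homeomorphism of the sphere with finite area and a single accumulation point of singularities. For each $\lambda$ we give one example whose complex structure extends over this point, and one whose complex structure does not. We then decide the extension problem for folds of polynomially decaying length, which was left open by de Carvalho and Hall. The answer depends on the order of the folds: it is negative when they accumulate from one side, and positive when they accumulate alternately from two.
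\end{abstract}

\section{Introduction}

In \cite{dC}, de Carvalho enlarges Thurston's class of pseudo-Anosov homeomorphisms \cite{Th} by letting the invariant foliations have infinitely many singularities. We use the definition in the form given in \cite{dCH1}.

\begin{defn}\label{defn:gpA}
A homeomorphism $\phi$ of a closed smooth surface $S$ is a \textit{generalized pseudo-Anosov} with \textit{dilatation} $\lambda>1$ if there are a finite invariant set $\Sigma$ and two transverse measured foliations of $S\setminus\Sigma$ such that
\begin{enumerate}
\item the foliations have countably many pronged singularities, whose set of accumulation points is $\Sigma$,
\item the transverse measures are equivalent to Lebesgue measure on transversals, and
\item $\phi$ preserves both foliations, multiplying one measure by $\lambda$ and the other by $\lambda^{-1}$.
\end{enumerate}
The \textit{area} of $\phi$ is the total mass of the product of the two measures.
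\end{defn}

When $\Sigma$ is empty, two facts are basic. The first is arithmetic: by a theorem of Fried \cite{Fr}, the dilatation is a bi-Perron algebraic unit. The second is analytic: the foliations determine a complex structure on $S$, for which $\phi$ is a Teichm\"uller mapping.

Both facts have counterparts for the examples of \cite{dC} and \cite{dCH1}, which are built by thickening Markov maps of finite graphs. Their dilatations are Perron numbers. Their complex structures, defined at first only on $S\setminus\Sigma$, extend over $\Sigma$. It is natural to ask how much of this is forced by Definition \ref{defn:gpA}. In the neighboring setting of end-periodic maps an arithmetic restriction does survive: Hillen, Loving and Wu \cite{HLW} prove that the stretch factors are exactly the weak Perron numbers. In another direction, Boyland, de Carvalho and Hall \cite{BdCH} obtain every dilatation in $(\sqrt2,2]$ within the much wider class of measurable pseudo-Anosovs, but for almost every parameter their maps do not satisfy Definition \ref{defn:gpA}.

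Our first result determines the set of dilatations.

\begin{mainthm}\label{thm:all}
For every real $\lambda>1$ there is a generalized pseudo-Anosov $\phi$ of the sphere with dilatation $\lambda$, finite area, and $\Sigma=\{q\}$, whose complex structure extends over $q$. Thus $\phi$ is a Teichm\"uller mapping of the Riemann sphere, associated to an integrable quadratic differential.
\end{mainthm}

The second shows that the complex structure need not extend, whatever the dilatation.

\begin{mainthm}\label{thm:disc}
For every real $\lambda>1$ there is a generalized pseudo-Anosov of the sphere $S$ with dilatation $\lambda$, finite area, and $\Sigma=\{q\}$, such that $S\setminus\{q\}$ is conformally the unit disc.
\end{mainthm}

\begin{rmk}
In both theorems the map preserves orientation and is mixing with respect to area, and $S$ is the metric completion of $S\setminus\{q\}$ in the flat metric (cf.\ Proposition \ref{prop:gpA}). In Theorem \ref{thm:disc}, therefore, $q$ is metrically a point but conformally a hole.
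\end{rmk}

The extension problem makes sense without any dynamics, and de Carvalho and Hall study it in this generality in \cite{dCH2} and \cite{dCH3}. The basic example is the following.

\begin{defn}\label{defn:fold}
Let $Z\subseteq[0,1]$ be an infinite closed set of measure zero containing $0$ and $1$. The \textit{folded sphere} $S_Z$ is obtained from the square $[0,1]^2$ by
\begin{enumerate}
\item gluing $(0,y)$ to $(1,y)$, and $(x,1)$ to $(1-x,1)$,
\item gluing $(\alpha+r,0)$ to $(\beta-r,0)$ for every component $(\alpha,\beta)$ of $[0,1]\setminus Z$ and every $0<r<\beta-\alpha$, and
\item collapsing $Z\times\{0\}$ to a point $q$.
\end{enumerate}
The components of $[0,1]\setminus Z$ are the \textit{folds}. We denote them by $I_1,I_2,\ldots$ and their lengths by $2a_1,2a_2,\ldots$
\end{defn}

This is a plain paper folding in the sense of \cite{dCH2}, where such spaces are shown to be topological spheres. The same paper gives a sufficient condition for the complex structure to extend over $q$. It holds when $a_n$ is comparable to a geometric sequence, and fails when $a_n\asymp n^{-s}$ for some $s>1$. In discussing their Corollary 62, the authors leave open whether the structure extends in the latter case. We show that the lengths do not determine the answer.

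\begin{mainthm}\label{thm:fold}
Let $s>1$, and suppose that $a_n\asymp n^{-s}$ and $\sum 2a_n=1$.
\begin{enumerate}
\item If the folds occur in the order $\ldots,I_5,I_3,I_1,I_2,I_4,\ldots$, then the complex structure of $S_Z\setminus\{q\}$ extends uniquely over $q$.
\item If the folds occur in the order $\ldots,I_3,I_2,I_1$, then it does not extend over $q$.
\end{enumerate}
\end{mainthm}

\begin{rmk}
The criterion of \cite{dCH2} is phrased in terms of the \textit{scar}, the metric tree which is the image of the boundary of the square. The two spheres in Theorem \ref{thm:fold} have isometric scars, so no criterion in these terms can be both necessary and sufficient. We do not give a criterion for arbitrary $Z$.
\end{rmk}

The proofs of Theorems \ref{thm:all} and \ref{thm:disc} combine several known devices. We use Penner's construction \cite{P1}, together with his method of lowering the dilatation by a rotation \cite{P2}, on an infinite system of curves. Hooper \cite{Ho} carried Thurston's construction over to infinite systems. Our twists are realized by recutting bands of parallelograms, in the manner of the staircase moves of Delecroix and Ulcigrai \cite{DU}. The dilatation is tuned by attaching leaves greedily to an infinite tree, as in Shearer's work on spectral radii of graphs \cite{Sh}; see \cite{FGM} for a related phenomenon for substitution tilings. The spiralling behind Theorem \ref{thm:fold}(2) is familiar from the type problem for welded strips \cite{V}, and the surface in Theorem \ref{thm:fold}(1) resembles a parabolic example of Benjamini, Merenkov and Schramm \cite{BMS}.

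In Section 2 we review flat surfaces and collect three analytic lemmas. Section 3 builds a flat surface from a system of curves. In Section 4 we read such a system off the digits of an expanding interval map, and construct a homeomorphism with dilatation $\lambda$. Section 5 determines its conformal type, proving Theorems \ref{thm:all} and \ref{thm:disc}. Section 6, which depends only on Section 2, proves Theorem \ref{thm:fold}.

\tableofcontents

\section{Review of flat surfaces and punctures}

This section fixes terminology and reduces the extension problem to estimates on Dirichlet energy. The material is standard. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Flat surfaces}

By a \textit{flat surface} we mean an oriented surface which, away from a closed discrete set, has charts with transition maps $z\mapsto\pm z+c$, the remaining points being cone points with angles in $\{\pi,2\pi,3\pi,\ldots\}$. A flat surface has a complex structure, for which $dz^2$ is a meromorphic quadratic differential. It also has horizontal and vertical measured foliations, with $d$ prongs at a point of angle $d\pi$.

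\begin{defn}
Let $S$ be a sphere with a flat structure on $S\setminus\{q\}$. We call $q$ a \textit{puncture} if the complex structure extends over $q$.
\end{defn}

An extension is unique when it exists, by Riemann's removable singularity theorem. If $q$ is not a puncture then $S\setminus\{q\}$ is conformally the unit disc, by uniformization.

\subsection{Energy}

\begin{defn}
A \textit{test function} for a neighborhood $V$ of $q$ is a function $u:S\to\bbR$ which is locally Lipschitz on $S\setminus\{q\}$, equal to $1$ near $q$, and equal to $0$ outside $V$. We write $E(u;\Omega)=\int_\Omega|\nabla u|^2$, and call $E(u)=E(u;S)$ the \textit{energy} of $u$.
\end{defn}

\begin{lem}\label{lem:capacity}
The point $q$ is a puncture if and only if every neighborhood of $q$ has test functions of arbitrarily small energy.
\end{lem}

\begin{proof}
Let $V$ be a Jordan domain containing $q$. Then $V\setminus\{q\}$ is conformally an annulus $\{r<|\zeta|<1\}$ with $q$ at the inner end, and $q$ is a puncture exactly when $r=0$. Energy is conformally invariant. If $r>0$, every test function for $V$ has energy at least $2\pi/\log(1/r)$. If $r=0$, truncations of $\epsilon\log(1/|\zeta|)$ have energy tending to $0$ with $\epsilon$. They can be made constant near the finitely many cone points involved at an arbitrarily small cost in energy, and are then test functions.
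\end{proof}

\begin{lem}\label{lem:exhaust}
Let $W:S\setminus\{q\}\to(0,\infty)$ be locally Lipschitz, with $W\to\infty$ at $q$. If
\[
E\big(W;\{2^j<W<2^{j+1}\}\big)\lesssim j\,4^j
\]
for all large $j$, then $q$ is a puncture.
\end{lem}

\begin{proof}
The functions $u_j=\min(1,\max(0,2^{-j}W-1))$ have energy $\lesssim j$, and their gradients are carried by disjoint sets. For $J<J'$ put $H=\sum_{j=J}^{J'}1/j$ and $u=\sum_{j=J}^{J'}u_j/(jH)$. Since $W$ is bounded outside any given neighborhood $V$ of $q$, the function $u$ is a test function for $V$ once $J$ is large. Its energy is $\lesssim1/H$, which tends to $0$ as $J'\to\infty$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $\Omega\subseteq\bbR^2$ be a bi-Lipschitz image of a closed square. Let $\mu_1,\mu_2$ be probability measures on $\Omega$ that give mass at most $Kr^\alpha$ to every disc of radius $r$, where $\alpha>0$. Then there is $C=C(\Omega,K,\alpha)$ such that every Lipschitz function $u$ satisfies
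\[
\left|\int u\,d\mu_1-\int u\,d\mu_2\right|\leq C\,E(u;\Omega)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $\Omega$ is the square. If $\bar u$ is the mean of $u$, then
\[
|u(z)-\bar u|\lesssim\int_\Omega\frac{|\nabla u(\zeta)|}{|z-\zeta|}\,dA(\zeta)
\]
by \cite[Lemma 7.16]{GT}. Integrate against $\mu_i$ and apply the Cauchy--Schwarz inequality. It remains to observe that
\[
\int_\Omega\left(\int\frac{d\mu_i(z)}{|z-\zeta|}\right)^2dA(\zeta)\lesssim\iint\big(1+\big|\log|z-z'|\big|\big)\,d\mu_i(z)\,d\mu_i(z'),
\]
and that the right side is bounded in terms of $K$ and $\alpha$.
\end{proof}

\section{Building surfaces from curves}

In this section we associate flat surfaces to an infinite system of curves in the plane. We then describe a change of the defining data which leaves the flat surface unchanged.

\subsection{Parallelograms}

\begin{defn}
A \textit{curve system} is an infinite, locally finite family $\calC=\calA\sqcup\calB$ of smooth simple closed curves in $\bbR^2$ such that the curves of $\calA$ are pairwise disjoint, the curves of $\calB$ are pairwise disjoint, all crossings are transverse, and the union $G$ of the curves is connected. We write $i(c,d)$ for the number of crossings of distinct curves $c$ and $d$. A \textit{face} is a component of $\bbR^2\setminus G$.
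\end{defn}

Regard $G$ as a four-valent graph. Take an oriented square for each crossing, with one side for each of the four edges of $G$ leaving it. For each edge of $G$, glue the two corresponding sides affinely and compatibly with the orientations. The curves now appear as the midlines of the squares, and each corner of a square corresponds to a face. Delete the corners which correspond to unbounded faces, and call the resulting space $Y$.

\begin{lem}\label{lem:plane}
The space $Y$ is homeomorphic to the plane, and its decomposition into squares is locally finite.
\end{lem}

\begin{proof}
A bounded face is a disc with finitely many sides, so finitely many squares close up around the corresponding vertex. Hence $Y$ is a connected noncompact surface and the decomposition is locally finite. The quarter-squares at the deleted corners retract onto $G$. Thus $Y$ is homotopy equivalent to the union of $G$ and its bounded faces. This union is simply connected, because a simple cycle in $G$ encloses only bounded faces.
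\end{proof}

\begin{defn}
A \textit{weight} is a function $w:\calC\to\bbR^2$ such that $\det(w_a,w_b)>0$ whenever $a\in\calA$ crosses $b\in\calB$.
\end{defn}

Given a weight, identify the square at a crossing of $a$ and $b$ with the parallelogram spanned by $w_a$ and $w_b$. We do this by an orientation-preserving affine map, so that the sides crossed by $a$ become translates of $\pm w_a$, and those crossed by $b$ become translates of $\pm w_b$. Glued sides are crossed by the same curve, so all gluings have the form $z\mapsto\pm z+c$. This makes $Y$ a flat surface, which we denote by $Y(w)$.

\begin{rmk}\label{rmk:bigon}
At the vertex corresponding to a two-sided face there are two corners, each of angle less than $\pi$. The cone angle there is therefore $\pi$.
\end{rmk}

\subsection{Moves}

\begin{defn}
Let $\calD$ be a subset of $\calA$ or a subset of $\calB$. The \textit{move at $\calD$} replaces $w$ by the function
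\[
w'_c=\begin{cases}
w_c+\sum_{d\neq c}i(c,d)\,w_d & c\in\calD\\
w_c & c\notin\calD.
\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:move}
If $w$ and $w'$ are both weights, then there is a homeomorphism $Y(w)\to Y(w')$ which has the form $z\mapsto\pm z+c$ in flat charts.
\end{lem}

\begin{proof}
Suppose $\calD\subseteq\calA$; the other case is symmetric. The parallelograms along a curve $a\in\calA$, glued along the sides crossed by $a$, form an annulus which we call the \textit{band} of $a$. The surface is assembled from these bands by gluing the sides crossed by curves of $\calB$. The vectors of these sides are not changed by the move. It therefore suffices to find, for each $a\in\calD$, an isometry between the old and new bands which is a translation in charts and is the identity on every boundary side.

Let $b_1,\ldots,b_n$ be the curves met in one circuit of $a$, with repetitions, and set $h=\sum_jw_{b_j}$. Then $w_a'=w_a+h$. Develop the universal cover of the old band in the plane. Successive parallelograms lie on opposite sides of their common side, which is parallel to $w_a$, and $\det(w_a,w_{b_j})>0$ for every $j$. So, after a rotation by $\pi$ if necessary, the left boundary is a polygonal line $L$ with successive edge vectors $w_{b_1},\ldots,w_{b_n}$, repeated periodically, and the right boundary is $L+w_a$. Each line parallel to $w_a$ meets $L$ once, so the parallelograms tile the region between $L$ and $L+w_a$. The band is the quotient of this region by translation by $h$.

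The new band has the same description, with the same line $L$ and with $w'_a$ in place of $w_a$. Since $L+h=L$, we have $L+w'_a=L+w_a$, and the two regions coincide. The two labellings of the edges of the right boundary differ by translation by $h$, so they agree in the quotient. The identity map of the region thus descends to the required isometry.
\end{proof}

\section{Realizing a given dilatation}

Throughout this section and the next we fix $\lambda>1$ and a \textit{branching number} $p\in\{1,2\}$. Implied constants may depend on $\lambda$. Put
\[
\nu=\lambda^{1/2}+\lambda^{-1/2},\hspace{8mm}m=\frac{\lambda^{k/2}-\lambda^{-k/2}}{2},
\]
where $k\geq3$ is an odd integer chosen so large that $m\geq\max(7,2\nu)$.

\subsection{The digits}

\begin{defn}
Define integers $\ell_0,\ell_1,\ldots$ and real numbers $x_1,x_2,\ldots\in[2,2+1/p)$ by
\begin{equation}\label{eqn:digits}
\ell_0+px_1=m^2-\nu^2,\hspace{8mm}\ell_j+px_{j+1}=m^2-\frac{m^2}{x_j}\quad(j\geq1).
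\end{equation}
We call the $\ell_j$ the \textit{digits}.
\end{defn}

Since $px_{j+1}$ ranges over a half-open interval of length one, each equation has a unique solution. In other words, $(x_j)$ is an orbit of an expanding interval map, and the digits record its itinerary. The right sides in (\ref{eqn:digits}) lie between $m^2/2$ and $m^2$, so
\[
0<\ell_j<m^2\hspace{5mm}\text{and}\hspace{5mm}2\leq x_j<3.
\]

\begin{ex}
For $\lambda=2$ and $p=1$ we may take $k=9$. Then $\nu^2=9/2$ and $m^2=255/2+2^{-11}$, so $x_1=2+2^{-11}$. The digits begin $121,61,79$.
\end{ex}

Let $T$ be the following rooted tree. Its root is the only \textit{spine vertex} of depth $0$. Each spine vertex of depth $j$ has $p$ children which are spine vertices of depth $j+1$, and $\ell_j$ children which are leaves.

\subsection{The curves}

Let $\Gamma$ be the graph consisting of a cycle $c_0,\ldots,c_{2k-1}$, with a copy of $T$ rooted at each $c_{2i}$. Indices are taken modulo $2k$. For $0\leq i<k$, the \textit{$i$-th petal} consists of the copy of $T$ rooted at $c_{2i}$ together with the opposite vertex $c_{2i+k}$. Since $k$ is odd, the petals partition the vertices.

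Embed $\Gamma$ properly in the plane, with the trees outside the cycle, so that the rotation $R$ through $2\pi/k$ carries each petal to the next. Thicken each vertex, together with its half-edges, to a disc. Do this $R$-equivariantly, so that the discs of adjacent vertices overlap in a bigon and all other pairs of discs are disjoint. We identify each vertex with the boundary of its disc. The graph $\Gamma$ is bipartite; let $\calA$ be the class containing the $c_{2i}$ and let $\calB$ be the other class. We obtain a curve system in which adjacent curves cross exactly twice.

The bounded faces are the bigons, the remaining part of each disc, and one central face inside the cycle. At each crossing exactly one of the four corners lies outside all of the discs. Hence every square of $Y$ has exactly one deleted corner, except for the $2k$ squares at the central face, which have none.

Define an $R$-invariant function $U:\calC\to(0,\infty)$ as follows. On the cycle, $U=1$ at the even vertices and $U=\nu/m$ at the odd ones. At a spine vertex of depth $j\geq1$, the value of $U$ is $x_j/m$ times the value at the parent. At a leaf it is $1/m$ times the value at the parent.

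\begin{lem}\label{lem:eigen}
For every vertex $c$,
\[
mU_c=\sum_{cd\text{ a tree edge}}U_d+\frac{\nu}{2}\sum_{cd\text{ a cycle edge}}U_d.
\]
\end{lem}

\begin{proof}
At a leaf, or at an odd vertex of the cycle, this is the definition of $U_c$. After division by $U_c$, the equations at a root and at a spine vertex of depth $j\geq1$ read
\[
m=\frac{\ell_0}{m}+\frac{px_1}{m}+\frac{\nu^2}{m}\hspace{5mm}\text{and}\hspace{5mm}m=\frac{m}{x_j}+\frac{\ell_j}{m}+\frac{px_{j+1}}{m}.
\]
These are the equations (\ref{eqn:digits}).
\end{proof}

\subsection{The homeomorphism}

For any function $t:\calC\to\bbR$, define
\[
w[t]_c=U_c\cdot\big(\lambda^{t(c)},\ \epsilon_c\lambda^{-t(c)}\big),
\]
where $\epsilon_c=-1$ on $\calA$ and $\epsilon_c=1$ on $\calB$. The signs ensure that $w[t]$ is always a weight.

\begin{defn}
A curve $c$ is \textit{ready} for $t$ if $t(d)=t(c)+k/2$ for every tree edge $cd$ and, in case $c$ lies on the cycle, $t$ takes the two values $t(c)+(k\pm1)/2$ at the neighbors of $c$ on the cycle.
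\end{defn}

\begin{lem}\label{lem:ready}
Let $\calD$ be a subset of $\calA$ or of $\calB$, all of whose curves are ready for $t$. Then the move at $\calD$ takes $w[t]$ to $w[t+k\mathbf{1}_\calD]$.
\end{lem}

\begin{proof}
Let $c\in\calD$. If $c$ lies on the cycle, its two neighbors there have the same value of $U$. Therefore Lemma \ref{lem:eigen} gives
\[
\sum_{d\text{ adjacent to }c}U_d\,\lambda^{\pm t(d)}=mU_c\,\lambda^{\pm(t(c)+k/2)}.
\]
For each neighbor $d$ we have $i(c,d)=2$ and $\epsilon_d=-\epsilon_c$. So the move multiplies the first coordinate of $w[t]_c$ by $1+2m\lambda^{k/2}=\lambda^k$, and the second by $1-2m\lambda^{-k/2}=\lambda^{-k}$.
\end{proof}

We now choose $t$. For $c$ in the $i$-th petal, where $0\leq i<k$, set
\[
t(c)=\begin{cases}
i+k/2 & \text{if $c\in\calB$ and $c$ is not on the cycle}\\
i & \text{otherwise.}
\end{cases}
\]
From now on $w=w[t]$, and $Y$ carries the flat structure $Y(w)$.

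\begin{prop}\label{prop:affine}
There is a homeomorphism $\phi:Y\to Y$ which is affine in flat charts, with derivative $\pm D$, where $D=\left(\begin{smallmatrix}\lambda&0\\0&\lambda^{-1}\end{smallmatrix}\right)$.
\end{prop}

\begin{proof}
The neighbors of $c_0$ on the cycle lie in the petals numbered $(k\pm1)/2$, and so do the neighbors of $c_k$. The values of $t$ at these neighbors are therefore $(k\pm1)/2$. It follows that the curves of $\calA$ in petal $0$ are ready for $t$. Move at these curves, which raises the value of $t$ on them from $0$ to $k$. The curves of $\calB$ in petal $0$ are now ready, and we move at them. By Lemma \ref{lem:ready} the result is $w[t']$, where $t'=t+k$ on petal $0$ and $t'=t$ elsewhere.

We have $t'(Rc)=t(c)+1$ for every $c$, so that $w[t']_{Rc}=Dw_c$. Let $\phi$ be the composition
\[
Y(w)\longrightarrow Y(Dw)\longrightarrow Y(w[t'])\longrightarrow Y(w).
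\]
Here the first map applies $D$ to each parallelogram, the second is the relabelling by $R$, and the third undoes the two moves by means of Lemma \ref{lem:move}. The last two maps have the form $z\mapsto\pm z+c$ in flat charts.
\end{proof}

We write $|P|$ for the diameter of a parallelogram $P$ of $Y$. Its \textit{depth} is the distance in $\Gamma$ from the corresponding edge to the cycle.

\begin{lem}\label{lem:geometry}
The following hold.
\begin{enumerate}
\item Each band consists of a bounded number of parallelograms.
\item If $P$ lies in the band of $c$, then $|P|\asymp U_c$. After scaling by $|P|^{-1}$, the parallelograms are uniformly bi-Lipschitz affine images of the unit square.
\item There are $\lesssim p^j$ parallelograms of depth $j$, each of diameter $\lesssim(3/7)^j$. In particular $\sum_P|P|<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The digits are bounded, so $\Gamma$ has bounded valence. This gives (1) and the count in (3). Adjacent vertices have values of $U$ within a factor $m$ of each other, and $t$ takes finitely many values. This gives (2). Finally, passing from a vertex of $T$ to a child multiplies $U$ by at most $3/m\leq3/7$.
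\end{proof}

Let $S=Y\cup\{q\}$ be the one-point compactification, and extend $\phi$ by $\phi(q)=q$.

\begin{prop}\label{prop:gpA}
The map $\phi$ is a generalized pseudo-Anosov of the sphere $S$ with dilatation $\lambda$, finite area, and $\Sigma=\{q\}$. It is mixing with respect to area, and $S$ is the metric completion of $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:plane}, the Riemann surface $Y$ is diffeomorphic to the plane, so $S$ can be given a compatible structure of a smooth sphere. The cone points form a closed discrete subset of $Y$, and infinitely many of them are one-pronged by Remark \ref{rmk:bigon}. Hence the singularities accumulate exactly at $q$. By Proposition \ref{prop:affine}, the horizontal and vertical foliations satisfy Definition \ref{defn:gpA}. The area is finite by Lemma \ref{lem:geometry}(3).

For mixing we use the following theorem of Coud\`ene \cite{C}. For an invertible measure-preserving map $\phi$ of a metric space with a finite Borel measure, and $f\in L^2$, every weak accumulation point of $(f\circ\phi^n)$ is, off a null set, constant on stable sets and on unstable sets. In our case vertical segments lie in stable sets and horizontal segments in unstable sets. By Fubini's theorem an accumulation point is almost everywhere constant on each flat rectangle, and hence on $Y$. So $f\circ\phi^n$ converges weakly to the mean of $f$.

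For the last claim it is enough to find sets of arbitrarily small diameter in $Y$ with compact complement. If $P$ has a deleted corner, let $P_r$ be the set of points of $P$ at distance at most $r$ from that corner. The complement of $\bigcup_PP_r$ has compact closure. Since $Y$ is a plane, $\bigcup_PP_r$ contains a connected open set $O$ with compact complement. A path in $O$ is covered by finitely many of the closed sets $P_r$, so its endpoints are joined by a chain of distinct such sets. The diameter of $O$ is therefore at most $\sum_P\min(2r,|P|)$, which tends to $0$ with $r$.
\end{proof}

\begin{rmk}
The isometries of Lemma \ref{lem:move} fix the vertices of $Y$. Thus $\phi$ permutes the singularities as $R$ permutes the faces. In particular there are infinitely many singular orbits, all of them periodic.
\end{rmk}

\section{The conformal type of the accumulation point}

In this section we show that $q$ is a puncture when $p=1$, and is not a puncture when $p=2$. Together with Proposition \ref{prop:gpA}, this proves Theorems \ref{thm:all} and \ref{thm:disc}.

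\subsection{The case $p=1$}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Define $\rho:Y\to(0,\infty)$ as follows. At the vertex corresponding to a bounded face, $\rho$ is the largest value of $U$ on the curves bordering that face. Assign the value $0$ to the deleted corners, and interpolate bilinearly on each square. The function is affine on the sides, and hence continuous.

Two curves bordering the same bounded face are at bounded distance in $\Gamma$. By Lemma \ref{lem:geometry}(2), the values of $\rho$ at the undeleted corners of a parallelogram $P$ are therefore $\asymp|P|$. It follows that $|\nabla\rho|\lesssim1$, and that on $P$ the function $\rho$ is comparable to the distance from the deleted corner, if there is one. Consequently $\{\rho\geq r\}$ is compact for each $r>0$. Since $p=1$, Lemma \ref{lem:geometry}(3) gives, for small $r$,
\[
\area\{\rho\leq r\}\lesssim\sum_P\min(r,|P|)^2\lesssim\sum_{j\geq0}\min\big(r,(3/7)^j\big)^2\lesssim r^2\log(1/r).
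\]
Put $W=1/\rho$. The set $\{2^j<W<2^{j+1}\}$ has area $\lesssim j4^{-j}$, and on it $|\nabla W|^2\lesssim16^j$. By Lemma \ref{lem:exhaust}, $q$ is a puncture.

Thus $S$ is the Riemann sphere. The quadratic differential $dz^2$ is integrable because the area is finite, and $\phi$ is affine in its natural coordinates. That is, $\phi$ is a Teichm\"uller mapping.
\end{proof}

\subsection{The case $p=2$}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
We work in the copy of $T$ rooted at $c_0$. For each spine vertex $c\neq c_0$, let $P_c$ be one of the two parallelograms at which $c$ crosses its parent. Let $P_{c_0}$ be a parallelogram in the band of $c_0$ which has no deleted corner. It is compact, so $V=S\setminus P_{c_0}$ is a neighborhood of $q$.

Let $u$ be a test function for $V$, and write $u_c$ for its mean on $P_c$. Energy is invariant under scaling. So by Lemmas \ref{lem:trace} and \ref{lem:geometry}(2), the mean of $u$ on any parallelogram $P$ differs from its mean on a side of $P$ by $\lesssim E(u;P)^{1/2}$. If $d$ is a spine child of $c$, then $P_c$ and $P_d$ both lie in the band $B_c$ of $c$. Passing from one to the other along the band, and using Lemma \ref{lem:geometry}(1), we find
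\[
|u_d-u_c|\lesssim E(u;B_c)^{1/2}.
\]

Let $M_j$ be the average of $u_c$ over the $2^j$ spine vertices of depth $j$. These curves are disjoint, so their bands have disjoint interiors. By the Cauchy--Schwarz inequality,
\[
|M_{j+1}-M_j|\lesssim2^{-j}\sum_cE(u;B_c)^{1/2}\leq2^{-j/2}E(u)^{1/2}.
\]
Now $M_0=0$, while $M_j=1$ for large $j$. Summing over $j$ gives $1\lesssim E(u)^{1/2}$, with a constant independent of $u$. By Lemma \ref{lem:capacity}, $q$ is not a puncture, and so $Y$ is conformally the disc.
\end{proof}

\section{Folds of polynomial length}

In this section we prove Theorem \ref{thm:fold}, treating the two orders separately. Implied constants may depend on the sequence $(a_n)$.

We regard functions on $S_Z$ as functions on the cylinder $(\bbR/\bbZ)\times[0,1]$ which respect the identifications, and we regard $Z$ as a subset of the bottom circle. We write $|z|$ for the distance in the cylinder from $z$ to the point $0\in Z$.

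\subsection{The two-sided order}

Here the folds accumulate at $0$ from both sides, and each fold $I_n$ is at distance $\asymp n^{1-s}$ from $0$. The plan is to build a function for Lemma \ref{lem:exhaust} out of two ingredients: one which is comparable to $n$ near $I_n$, and one which measures closeness to $Z$.

\begin{proof}[Proof of Theorem \ref{thm:fold}(1)]
Put $d(z)=\dist(z,Z)$ and $b_0(z)=|z|^{-1/(s-1)}$. For $x\in I_n$ let $\delta(x)$ be the distance from $x$ to the endpoints of $I_n$, and consider the triangle
\[
\Delta_n=\{(x,y):x\in I_n,\ 0\leq y\leq\delta(x)\}.
\]
It has diameter $\asymp n^{-s}$. On it we have $|z|\asymp n^{1-s}$, hence $b_0\asymp n$ and $|\nabla b_0|\lesssim n^s$. So if $\beta_n$ is the value of $b_0$ at the midpoint of $I_n$, then $|b_0-\beta_n|\lesssim1$ on $\Delta_n$. Define
\[
b=b_0+\left(1-\frac{y}{\delta(x)}\right)(\beta_n-b_0)\hspace{4mm}\text{on $\Delta_n$},
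\]
and $b=b_0$ outside the triangles. Then $b$ is locally Lipschitz away from $Z$, is constant on each fold, and satisfies
\[
b\asymp b_0,\hspace{8mm}|\nabla b|\lesssim|z|^{-s/(s-1)}+\frac1d.
\]

Let $W=\max(b,\log(1/d))$. Both $b$ and $d$ are symmetric on each fold. On the top circle we have $d\geq1$, so $W=b_0$ there, which is also symmetric. Hence $W$ is a locally Lipschitz function on $S_Z\setminus\{q\}$. It tends to $\infty$ at $q$, and its gradient obeys the same bound as that of $b$.

Let $R$ be large. On the set $\{W\leq R\}$ we have $d\geq e^{-R}$ and $|z|\geq r$, for some $r\asymp R^{1-s}$. First,
\[
\int_{|z|\geq r}|z|^{-2s/(s-1)}\,dA\lesssim r^{-2/(s-1)}\lesssim R^2.
\]
Second, the set $Z'=\{\zeta\in Z:|\zeta|\geq r/2\}$ has $\lesssim R$ elements, and for $|z|\geq r$ we have
\[
d(z)^{-2}\leq4|z|^{-2}+\sum_{\zeta\in Z'}\dist(z,\zeta)^{-2}.
\]
Each term on the right has integral $\lesssim R$ over $\{d\geq e^{-R}\}$. Altogether $E(W;\{W\leq R\})\lesssim R^2$, and Lemma \ref{lem:exhaust} shows that $q$ is a puncture.
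\end{proof}

\subsection{The one-sided order}

Now $I_n=(x_{n+1},x_n)$, where $x_n=\sum_{i\geq n}2a_i\asymp n^{1-s}$. The point $x_1=1$ is the point $0$ of the cylinder, so the first fold touches the accumulation point. This creates a shortcut. A path at distance $N^{1-s}$ from $0$ can descend to within $e^{-N}$ of $x_N$, pass through the folds $I_{N-1},\ldots,I_1$ at that depth, and emerge at distance $e^{-N}$ from $0$. The next lemma expresses this in terms of energy.

Let $V$ be the complement in $S_Z$ of the image of the top circle, and let $u$ be a test function for $V$. For $t\geq1$, let $g_n(t)$ be the mean of $u$ on the semicircle of radius $e^{-t}$ about $x_n$, and let $L_n(t)$ be the integral of $|\nabla u|$ along it. For almost every $t$,
\begin{equation}\label{eqn:osc}
|g_n'(t)|\leq L_n(t),\hspace{8mm}|g_n(t)-u(x_n\pm e^{-t})|\leq L_n(t).
\end{equation}
By the Cauchy--Schwarz inequality in polar coordinates,
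\begin{equation}\label{eqn:polar}
\int_{t_1}^{t_2}L_n(t)^2\,dt\leq\pi E\big(u;\{e^{-t_2}\leq\dist(z,x_n)\leq e^{-t_1}\}\big).
\end{equation}
We write $g=g_1$ and $\kappa=(s-1)\log2$. All constants below are independent of $u$.

\begin{lem}\label{lem:shortcut}
There are an integer $j_0$, independent of $u$, and numbers $e_j\geq0$ with $\sum_{j\geq j_0}e_j^2\lesssim E(u)$, such that
\[
\left|g(t)-2^{-j}\int_{2^j}^{2^{j+1}}g\right|\leq e_j\hspace{5mm}\text{for all $j\geq j_0$ and $t\in[\kappa j,\kappa(j+1)]$.}
\]
\end{lem}

\begin{proof}
Choose $c>0$ with $a_n\geq cn^{-s}$ for all $n$. For $n\geq2$ let $D_n$ be the half-disc of radius $cn^{-s}$ about $x_n$. These half-discs have disjoint interiors. Put $N=2^j$ and define $\tau$ by $e^{-\tau}=c(2N)^{-s}$. For large $j$ we have $1\leq\tau\leq N$. We compare the four quantities
\begin{align*}
Q_1&=\frac1N\int_N^{2N}g, & Q_2&=\frac1{N^2}\sum_{n=N}^{2N-1}\int_N^{2N}g_n,\\
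Q_3&=\frac1N\sum_{n=N}^{2N-1}g_n(\tau), & Q_4&=g(\kappa j).
\end{align*}

\textit{Passing through the folds.} If $t\geq N$ and $i<2N$ then $e^{-t}\leq a_i$, and the fold $I_i$ gives $u(x_i-e^{-t})=u(x_{i+1}+e^{-t})$. By (\ref{eqn:osc}) we get $|g_i(t)-g_{i+1}(t)|\leq L_i(t)+L_{i+1}(t)$. Hence $|g(t)-g_n(t)|\leq2\sum_{i<2N}L_i(t)$ for all $n<2N$, and
\[
|Q_1-Q_2|^2\leq\left(\frac2N\sum_{i<2N}\int_N^{2N}L_i\right)^2\leq8\sum_{i<2N}\int_N^{2N}L_i^2.
\]
By (\ref{eqn:polar}), the right side is controlled by the energy of $u$ on a collection of half-annuli. As $j$ varies, those with $i=1$ have disjoint interiors. So do those with $i\geq2$, since they lie in the half-discs $D_i$. Therefore $\sum_j|Q_1-Q_2|^2\lesssim E(u)$.

\textit{Leaving the half-discs.} For $t\in[N,2N]$ we have $|g_n(t)-g_n(\tau)|\leq\int_\tau^{2N}L_n$. Thus
\[
|Q_2-Q_3|^2\leq2\sum_{n=N}^{2N-1}\int_\tau^{2N}L_n^2\leq2\pi\sum_{n=N}^{2N-1}E(u;D_n),
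\]
and again the sum over $j$ is $\lesssim E(u)$.

\textit{Returning to the scale of $x_N$.} The quantity $Q_3$ is the mean of $u$ on $N$ semicircles of radius $\asymp N^{-s}$, whose centers are collinear and $\gtrsim N^{-s}$ apart. The quantity $Q_4$ is its mean on the semicircle $|z|=N^{1-s}$. For a fixed large $A$ and all large $j$, these semicircles lie in the half-annulus
\[
\Omega_j=\{A^{-1}N^{1-s}\leq|z|\leq AN^{1-s}\}.
\]
Scale by $N^{s-1}$. Then $\Omega_j$ becomes a fixed half-annulus, and both of the probability measures in question give mass $\lesssim r$ to every disc of radius $r$. Lemma \ref{lem:trace} gives $|Q_3-Q_4|^2\lesssim E(u;\Omega_j)$. The sets $\Omega_j$ have bounded overlap, so the sum over $j$ is $\lesssim E(u)$.

Finally, for $t\in[\kappa j,\kappa(j+1)]$ we have $|g(t)-Q_4|^2\leq\kappa\int_{\kappa j}^{\kappa(j+1)}L_1^2$, and these bounds have sum $\lesssim E(u)$ by (\ref{eqn:polar}). Let $e_j$ be the sum of the square roots of the four bounds.
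\end{proof}

Each use of the shortcut spreads a single scale over a long interval of scales. Repeating it gives a route to $q$ of finite total cost.

\begin{proof}[Proof of Theorem \ref{thm:fold}(2)]
Increase $j_0$ so that $\kappa j_0\geq1$ and $2^j\geq\kappa(j+1)$ for all $j\geq j_0$. Define a random sequence as follows. Set $t_0=\kappa j_0$. Given $t_i$, put $J_i=\lfloor t_i/\kappa\rfloor$ and choose $t_{i+1}$ uniformly in $[2^{J_i},2^{J_i+1}]$. Then $J_{i+1}\geq J_i+1$, so $J_i\geq j_0+i$. Given $t_i$, the probability that $J_{i+1}$ takes any particular value is at most $\kappa2^{-J_i}$. Hence $\bbP(J_i=j)\lesssim2^{-i}$ for all $i$ and $j$. By Lemma \ref{lem:shortcut},
\[
\big|\bbE\,g(t_{i+1})-\bbE\,g(t_i)\big|\leq\bbE\,e_{J_i}\leq\Big(\sum_j\bbP(J_i=j)\,e_j^2\Big)^{1/2}\lesssim2^{-i/2}E(u)^{1/2}.
\]
Since $u=1$ near $q$ and $t_i\geq\kappa i$, we have $g(t_i)=1$ for all large $i$. Summing over $i$ gives
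\[
|1-g(t_0)|\lesssim E(u)^{1/2}.
\]
On the other hand, $u$ vanishes on the top side of the square. Applying Lemma \ref{lem:trace} in the square, to normalized arclength on that side and on $\{|z|=e^{-t_0}\}$, gives $|g(t_0)|\lesssim E(u)^{1/2}$. So the energies of test functions for $V$ are bounded away from zero. By Lemma \ref{lem:capacity}, $q$ is not a puncture.
\end{proof}

\begin{rmk}
The criterion of \cite{dCH2} also fails to apply when $Z$ is the middle-thirds Cantor set. This case is easier. A test function for $V$ equals $1$ on $Z$ and $0$ on the top side. Lemma \ref{lem:trace}, applied to the Cantor measure and to arclength on the top side, bounds its energy from below. So here too the complex structure does not extend.
\end{rmk}

\begin{thebibliography}{BdCH}

\bibitem[BMS]{BMS} I. Benjamini, S. Merenkov and O. Schramm. A negative answer to Nevanlinna's type question and a parabolic surface with a lot of negative curvature. \textit{Proc. Amer. Math. Soc.} 132, 2004.

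\bibitem[BdCH]{BdCH} P. Boyland, A. de Carvalho and T. Hall. Unimodal measurable pseudo-Anosov maps. Preprint, 2023.

\bibitem[C]{C} Y. Coud\`ene. On invariant distributions and mixing. \textit{Ergodic Theory Dynam. Systems} 27, 2007.

\bibitem[dC]{dC} A. de Carvalho. Extensions, quotients and generalized pseudo-Anosov maps. In \textit{Graphs and patterns in mathematics and theoretical physics}, Proc. Sympos. Pure Math. 73, 2005. arXiv:math/0204119.

\bibitem[dCH1]{dCH1} A. de Carvalho and T. Hall. Unimodal generalized pseudo-Anosov maps. \textit{Geom. Topol.} 8:1127--1188, 2004.

\bibitem[dCH2]{dCH2} A. de Carvalho and T. Hall. Paper folding, Riemann surfaces, and convergence of pseudo-Anosov sequences. \textit{Geom. Topol.} 16, 2012. Numbering follows arXiv:1010.3448.

\bibitem[dCH3]{dCH3} A. de Carvalho and T. Hall. Riemann surfaces out of paper. \textit{Proc. Lond. Math. Soc.} 108, 2014. arXiv:1110.4011.

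\bibitem[DU]{DU} V. Delecroix and C. Ulcigrai. Diagonal changes for surfaces in hyperelliptic components. \textit{Geom. Dedicata} 176, 2015.

\bibitem[FGM]{FGM} D. Frettl\"oh, A. Garber and N. Ma\~nibo. Substitution tilings with transcendental inflation factor. arXiv:2208.01327.

\bibitem[Fr]{Fr} D. Fried. Growth rate of surface homeomorphisms and flow equivalence. \textit{Ergodic Theory Dynam. Systems} 5, 1985.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger. \textit{Elliptic partial differential equations of second order}. Second edition, Springer, 1983.

\bibitem[HLW]{HLW} P. Hillen, M. Loving and C. Wu. Every weak Perron number is an end-periodic stretch factor. arXiv:2603.20491.

\bibitem[Ho]{Ho} W. P. Hooper. The invariant measures of some infinite interval exchange maps. \textit{Geom. Topol.} 19, 2015.

\bibitem[P1]{P1} R. Penner. A construction of pseudo-Anosov homeomorphisms. \textit{Trans. Amer. Math. Soc.} 310, 1988.

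\bibitem[P2]{P2} R. Penner. Bounds on least dilatations. \textit{Proc. Amer. Math. Soc.} 113, 1991.

\bibitem[Sh]{Sh} J. Shearer. On the distribution of the maximum eigenvalue of graphs. \textit{Linear Algebra Appl.} 114/115, 1989.

\bibitem[Th]{Th} W. Thurston. On the geometry and dynamics of diffeomorphisms of surfaces. \textit{Bull. Amer. Math. Soc.} 19, 1988.

\bibitem[V]{V} L. I. Volkovyskii. Investigation of the type problem for a simply connected Riemann surface. \textit{Trudy Mat. Inst. Steklov.} 34, 1950.

\end{thebibliography}

\end{document}
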